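\documentclass[aps,prb,onecolumn,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\gb}{\bar g}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\begin{document}

\title{The Almeida-Thouless line at two loops, uniformly in the approach to six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near six dimensions, the Almeida-Thouless line of the short-range Ising spin glass has been described by two one-loop formulas, one for $d=6$ and one for $d>6$, whose relation was disputed. It is shown that the renormalized loop expansion of the line is regular at $d=6$ to all orders. The two-loop term is calculated, and a single formula is obtained which is uniform in the temperature and in $d-6\ge0$. It gives the first correction to the logarithmic law in $d=6$, and a parameter-free relation between the critical field and zero-field observables. It also changes the power of $d-6$ in the position of the Moore-Read multicritical point from $-5/3$ to $-82/9$.
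\end{abstract}

\maketitle

The fate of the Almeida-Thouless (AT) instability \cite{AT} at the upper critical dimension was the subject of an exchange between Temesv\'ari \cite{Comment} and Yeo and Moore \cite{YM,Reply}. The one-loop line for $6<d<8$ \cite{GMB,FS} had been improved by the renormalization group (RG) in Ref.~\cite{MB}, where its amplitude was found to vanish as $(d-6)^4$. Working in $d=6$ itself, Parisi and Temesv\'ari \cite{PT} found instead $h^2_{\rm AT}\sim\tau^2|\ln\tau|^{-4}$, with $\tau$ the distance below $T_c$. Equation (11) of Ref.~\cite{YM} has both limits, but the two sides agreed that it cannot be used for $d\to6$ at fixed $\tau$. Ref.~\cite{Comment} therefore keeps two formulas with separate ranges of validity, pointing to poles in $d-6$ expected from the two-loop graphs.

Later work treated the scaling functions below six dimensions \cite{T17}, located a multicritical point on the line above six \cite{MR}, and carried the replicon flow of Bray and Roberts \cite{BR} to higher orders \cite{CY}. Two-loop results also exist for the order parameter function in zero field \cite{T13}. To our knowledge, however, the position of the line has remained a one-loop result.

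Here we first show that one expansion covers $d=6$ and $d>6$. Second, we compute its two-loop term. Third, we apply it to measurable ratios and to the multicritical point. As in the papers above, the framework is renormalized perturbation theory for the replica field theory, and the AT line means the zero of the replicon mass $\Gamma_R$ in that expansion. Section~\ref{limits} explains what this leaves open.

\section{At and above six dimensions}
\label{main}

The model is that of Refs.~\cite{PT,Comment},\footnote{Our $\tau$ is that of Ref.~\cite{PT}, called $|r|$ in Ref.~\cite{Comment}. As in the latter, $\epsilon=d-6$. Parameters are minimally subtracted at unit momentum scale. The factor $S_d=K_d\,(\pi\epsilon/2)/\sin(\pi\epsilon/2)$, with $K_d=2(4\pi)^{-d/2}/\Gamma(d/2)$, is absorbed into $w^2$, leaving $wh^2$ unchanged.}
\begin{equation}\label{L}
\mathcal L=\int d^dx\left[\frac14\sum_{ab}\left((\nabla\phi_{ab})^2-2\tau\phi_{ab}^2\right)-\frac w6\Tr\phi^3-\frac{h^2}2\sum_{ab}\phi_{ab}\right],
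\end{equation}
where $\phi$ is a symmetric $n\times n$ matrix with zero diagonal and $n\to0$. Let $g=w^2$. For small $g$ and small $\epsilon\ge0$, the AT line is given in terms of a parameter $\gb\in(0,g]$ by
\begin{align}
h^2_{\rm AT}&=\frac{4w\tau^2(2\tau)^{\epsilon/2}}{B^4}\left[1+c\,\gb+\frac{100}3(g-\gb)+\frac{268}9\,\epsilon\Theta-\frac{583}{18}\,\epsilon\ln B+O(g^2+\epsilon g)\right],\label{AT}\\
\ln\frac1{2\tau}&=\frac2\epsilon\ln\frac{g}{\gb B}-\frac{82}9\ln B+\frac{134}9\,\Theta+O(g),\label{tau}
\end{align}
where
\[
B=\frac{\epsilon+2g}{\epsilon+2\gb},\qquad \Theta=\frac{\epsilon\,(g-\gb)}{(\epsilon+2g)(\epsilon+2\gb)},
\]
and
\begin{equation}\label{c}
c=22+\frac{13\pi^2}6-\frac{127}6\,C=-6.2286,\qquad C=\frac4{\sqrt3}\,\mathrm{Cl}_2\!\left(\frac\pi3\right)=2.343907 .
\end{equation}
Here $\mathrm{Cl}_2$ is the Clausen function. The remainders are uniform in $\tau$ and $\epsilon$, and $\epsilon=0$ is included by continuity. The derivation has two steps.

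\begin{itemize}
\item
At $2\tau=1$ the line has the form
\begin{equation}\label{F}
h^2_{\rm AT}=4w\tau^2F(g,\epsilon),\qquad F=1+c\,g+O(g^2,\epsilon g),
\end{equation}
and {\em every} coefficient of the series of $F$ in $g$ is regular at $\epsilon=0$.

The field $h^2$ is a linear source, so all ultraviolet poles are removed by the counterterms of the zero-field theory. Only infrared poles have to be excluded. We expand with massless replicon propagators, the other modes having the mass $2wq$, where $q$ is the order parameter. The tree-level replicon mass $2wq-2\tau$ is treated as an insertion. The condition $\Gamma_R=0$ fixes it, order by order, to cancel the replicon self-energy at zero momentum. The graphs needed are then one-particle irreducible, with $E=1$ or $2$ external legs at zero momentum.

Let any set of replicon lines carry momenta of order $\kappa\to0$, and shrink the rest of the graph to vertices. By irreducibility, a vertex with fewer than three legs can only be a self-energy insertion on a soft line. It is $O(\kappa^2)$ up to logarithms, which compensates the additional propagator. If the other vertices have $k_v\ge3$ legs, the region contributes $\kappa^\omega$ in $d=6$, with
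\[
\omega=6-2E+2\sum_v(k_v-3)\ge2 .
\]
At any fixed order $\omega$ stays positive near $d=6$, so there is no infrared pole. The first two terms of $F$ are calculated in Sec.~\ref{twoloop}.

\item
A general $\tau$ is reached by the zero-field RG. For a cubic theory whose one-loop self-energy, one-loop vertex and nonplanar two-loop vertex have the group factors $T_2$, $T_3$ and $T_5$, the two-loop flow is \cite{BKM,Gracey}
\begin{align*}
\dot g/g&=-\epsilon-\tfrac12(T_2-4T_3)\,g+\tfrac1{72}(11T_2^2-66T_2T_3+108T_3^2+72T_5)\,g^2,\\
\dot\tau/\tau&=2-\eta+T_2\,g+\tfrac1{24}T_2(24T_3-T_2)\,g^2,\qquad
\eta=\tfrac16T_2\,g+\tfrac1{216}T_2(24T_3-11T_2)\,g^2 .
\end{align*}
The dot is the derivative with respect to the logarithm $l$ of the length scale, and $h^2$ grows at the rate $(d+2-\eta)/2$. For the model (\ref{L}), $T_2=2(n-2)$, $T_3=n-2$ and $T_5=6(n-3)+2$. The last factor counts six routings of the replica indices with four closed lines and two with three. At $n=0$,
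\begin{equation}\label{RG}
\frac{\dot g}g=-\epsilon-2g-bg^2,\qquad
\frac{\dot\tau}\tau=2-\frac{10}3g+\frac{196}{27}g^2,\qquad
\frac{d\ln h^2}{dl}=4+\frac\epsilon2+\frac g3-\frac{g^2}{27},
\end{equation}
with $b=134/9$. These equations reproduce the second-order exponents of Ref.~\cite{Green}.

We stop the flow at the scale $l^*$ where $2\tau(l^*)=1$, put $\gb=g(l^*)$, and apply (\ref{F}). With $J_k=\int_0^{l^*}g(l)^k\,dl$,
\begin{equation}\label{match}
\ln\frac1{2\tau}=2l^*-\frac{10}3J_1+O(g),\qquad
\ln\frac{h^2_{\rm AT}}{4w\tau^2}=\ln F(\gb,\epsilon)-\epsilon l^*-8J_1+\frac{64}9J_2+O(g^2).
\end{equation}
Now take the running coupling $y$ as integration variable and expand in $by^2/(\epsilon+2y)$. This ratio is at most $bg/2$ for every $\epsilon\ge0$. One finds
\begin{align*}
l^*&=\frac1\epsilon\ln\frac g{\gb B}-\frac b4(\ln B-2\Theta)+O(g),\\
J_1&=\frac12\ln B-\frac b4\left(g-\gb-\epsilon\ln B+\epsilon\Theta\right)+O(g^2),\\
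J_2&=\frac12(g-\gb)-\frac\epsilon4\ln B+O(g^2).
\end{align*}
The same bound gives $J_k=O(g^{k-1})$ for $k\ge2$, however large $l^*$ is. The higher loops of (\ref{RG}) therefore stay within the remainders shown. The first of Eqs.~(\ref{match}) is (\ref{tau}), and using it to eliminate $\epsilon l^*$ from the second gives (\ref{AT}).
\end{itemize}

The earlier formulas, and their corrections, can now be read off.
\begin{description}
\item[(i)] Define $l_1$ by $g/(\gb B)=e^{\epsilon l_1}$. Then $B=1+(2g/\epsilon)(1-e^{-\epsilon l_1})$, $d\ln B/dl_1=2\gb$, and $\gb\le g/B$. By (\ref{tau}), $2l_1$ differs from $-\ln2\tau$ by $O(\ln B+g)$. Replacing the former by the latter thus changes $\ln B$ only by $O(g)$. Since also $\epsilon\ln B\le2g$,
\begin{equation}\label{LO}
h^2_{\rm AT}=\frac{4w\tau^2(2\tau)^{\epsilon/2}}{\left[1+\dfrac{2g}\epsilon\left(1-(2\tau)^{\epsilon/2}\right)\right]^{4}}\,\big[1+O(g)\big]
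\end{equation}
uniformly. To this accuracy (\ref{LO}) is Eq.~(11) of Ref.~\cite{YM}. That equation may therefore be used for $\epsilon\to0$ at fixed $\tau$, contrary to what is stated in Refs.~\cite{YM,Comment}.

\item[(ii)] The poles anticipated in Ref.~\cite{Comment} are present. The scaling variable used there is, to leading order, $x=\gb/(1+2\gb/\epsilon)$, so that
\[
B^{-4}=(1+2g/\epsilon)^{-4}\,(1-2x/\epsilon)^{-4}.
\]
The last factor sums the leading poles. The condition $x\ll\epsilon$ of Ref.~\cite{Comment} is the condition for dropping this factor. Perturbation theory itself only requires a small coupling.

\item[(iii)] In $d=6$ one has $B=g/\gb$ and $\Theta=0$. Absorbing the dependence on $g$ into two constants $A$ and $\tau_*$, Eq.~(\ref{tau}) becomes $\ell\equiv\ln(\tau_*/\tau)=1/\gb+\frac{82}9\ln\gb+O(\gb)$, and
\begin{equation}\label{d6}
h^2_{\rm AT}=\frac{A\,\tau^2}{\ell^4}\left[1-\frac{\frac{328}9\ln\ell+\frac{100}3-c}{\ell}+O\!\left(\frac{\ln^2\ell}{\ell^2}\right)\right],\qquad \frac{100}3-c=39.562 .
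\end{equation}
The prefactor is the law of Ref.~\cite{PT}. The correction is large, so at moderate $\ell$ the parametric form is preferable. Parametric forms of this kind were used for six-dimensional percolation in Ref.~\cite{SJ}.

\item[(iv)] At fixed $\epsilon>0$ and $\tau\to0$ one has $\gb\to0$ and $B\to1+2g/\epsilon$. Equation (\ref{AT}) then gives the amplitude of $\tau^{d/2-1}$ with its two-loop correction. It does vanish as $\epsilon^4$ \cite{MB}, but this regime requires $\gb\ll\epsilon$. At fixed $\tau$ the line is continuous at $d=6$, order by order.
\end{description}

\section{The two-loop term}
\label{twoloop}

We now derive (\ref{c}), using dimensional regularization. All parameters in this section are bare until the last step. A direct evaluation of the replicon self-energy would involve graphs with five lines, each with several replica structures. It can be replaced by a vacuum graph with three lines.

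\begin{itemize}
\item
{\em Two groups of replicas.} Let $V(Q)$ be the zero-field effective potential. Divide the replicas into groups of sizes $n_1$ and $n_2$. Put $Q_{ab}=q$ for $a\ne b$ in the same group, and $Q_{ab}=sq$ between the groups. Let $W(s)$ be the coefficient of $n_1n_2$ in $V$. Then, at $n=0$ and to all orders,
\begin{equation}\label{Ward}
h^2=W'(1)/q,\qquad \Gamma_R=W''(1)/q^2 .
\end{equation}

To prove this, write $Q=q(\nu-\mathbf 1)$, so that all elements of $\nu$ equal $1$ in the replica symmetric state. Expanded in $\nu$, every integrand is a sum of monomials with some number $v$ of freely summed indices.

A uniform variation of the off-diagonal elements gives, at first order, a factor $n(n-1)n^{v-2}$. A replicon variation $\rho$ has $\rho_{aa}=0$ and $\sum_b\rho_{ab}=0$. It contributes at second order only if both factors $\rho$ join the same pair of indices, and then gives $n^{v-2}\sum\rho_{ab}^2$. By definition, these two variations of $V$ are $\frac12n(n-1)h^2\,\delta q$ and $\frac14\Gamma_R\sum\rho_{ab}^2$. Hence only $v=2$ survives at $n=0$. A monomial $\gamma\sum_{ab}\nu_{ab}^k$, possibly with diagonal factors, contributes $2\gamma k/q$ to $h^2$, $2\gamma k(k-1)/q^2$ to $\Gamma_R$, and $2\gamma s^k$ to $W$. This proves (\ref{Ward}).

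Reversing the spins of one group shows that $W$ is even in $s$. This is the symmetry behind the Ward identities of Ref.~\cite{T07}. With $z=1-s^2$, and $[z^2]$ denoting the coefficient of $z^2$,
\begin{equation}\label{Delta}
\Delta\equiv\Gamma_R-\frac{h^2}q=\frac8{q^2}\,[z^2]\,W .
\end{equation}
Terms of order $s^0$ and $s^2$ in $W$, including the whole tree approximation, drop out. The AT line is $h^2=-q\Delta$.

\item
{\em Propagators.} We use units with $M\equiv2wq=1$ and set the tree-level replicon mass to zero; its insertion is added below. Let $f_{jk}=p^{-2j}(p^2+1)^{-k}$, and
\begin{gather*}
R_j=f_{j0},\quad L_k=f_{0k},\quad R=R_1,\quad L=L_1,\\
D=2X=f_{11},\quad U=f_{21},\quad Y=f_{12},\quad P=f_{32},\quad P'=f_{23}.
\end{gather*}
These obey $f_{jk}=f_{j,k-1}-f_{j-1,k}$.

If the diagonal of $\phi$ were free, the propagator would be
\[
G_{ab,cd}=\int_0^\infty d\sigma\,e^{-\sigma p^2}(E_{ac}E_{bd}+E_{ad}E_{bc}),\qquad E=\exp(\sigma\nu/2).
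\]
The constraint $\phi_{ee}=0$ subtracts $\sum_{ef}G_{ab,ee}(H^{-1})_{ef}G_{ff,cd}$ from it, where $H_{ef}=G_{ee,ff}$. The internal index of a matrix power of $\nu$ carries only two factors $\nu$, so such powers give at most $s^2$ in $W$. We may therefore put $E=\mathbf 1+\sigma\nu/2$, and obtain
\begin{align*}
G_{ab,ee}&=2R\,\delta_{ae}\delta_{be}+R_2\,\nu_{ab}(\delta_{ae}+\delta_{be})+R_3\,\nu_{ae}\nu_{be},\\
H_{ef}&=2(R+R_2)\left[\delta_{ef}+X(\nu_{ef})^2\right].
\end{align*}
Expand $H^{-1}$ in $X$ and discard free sums, which are $O(n)$. From now on Latin indices belong to the first group and Greek indices to the second. The propagators are
\begin{equation}\label{prop}
\begin{aligned}
\av{\phi_{ab}\phi_{cd}}&=R(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})+X(\delta_{ac}+\delta_{ad}+\delta_{bc}+\delta_{bd})+Y-\tfrac12n_2s^4P',\\
\av{\phi_{ab}\phi_{\alpha\beta}}&=s^2Y,\\
\av{\phi_{ab}\phi_{c\alpha}}&=s\,[X(\delta_{ac}+\delta_{bc})+\tilde Y],\\
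\av{\phi_{a\alpha}\phi_{b\beta}}&=R\,\delta_{ab}\delta_{\alpha\beta}+\hat X(\delta_{ab}+\delta_{\alpha\beta})+\hat Y,
\end{aligned}
\end{equation}
with
\[
\tilde Y=Y+\tfrac12z(U-Y),\qquad \hat X=X+\tfrac12zU,\qquad \hat Y=Y+z(U-\tfrac32Y)+\tfrac12z^2P .
\]
One free sum has been kept, namely the $n_2s^4$ term in the first line. It arises from a single internal index in the second group, and equals $-2n_2s^4L\,(\frac12R_2-RX)^2$. It is needed when all the vertex indices lie in the first group.

At one loop, the only $s^4$ term comes from $\frac12\int\Tr\ln H$, and equals $-\frac18s^4\int f_{22}$. Hence
\[
\Delta^{(1)}=-4w^2\!\int\! f_{22}=-2S_dw^2,
\]
where $\int=\int d^dp/(2\pi)^d$. This agrees with Eq.~(14) of Ref.~\cite{PT}.

\item
{\em Replica sums.} The two-loop potential is $-\frac{w^2}{72}\av{(\Tr\phi^3)^2}$, with three lines joining the two vertices. We write
\[
\{f\,f'f''\}=\int_p\int_kf(p)\,f'(k)\,f''(p+k).
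\]
Inside curly brackets, the three factors of each monomial always stand on three different lines, and their order is immaterial.

Decompose $\Tr\phi^3=\cA_1+\cA_2+3\cB_1+3\cB_2$, where $\cA_1=\sum\phi_{ab}\phi_{bc}\phi_{ca}$, $\cB_1=\sum\phi_{ab}\phi_{a\alpha}\phi_{b\alpha}$, and $\cA_2$, $\cB_2$ have the groups exchanged. Up to terms that drop out of (\ref{Delta}), the coefficients of $n_1n_2$ are
\begin{align*}
\av{\cA_1\cA_1}&=9s^4\{P'(6RR-8LL-16LL_2)\},\\
\av{\cA_1\cA_2}&=24s^6\{YYY\},\\
\av{\cA_1\cB_1}&=12s^2\{2L\tilde Y\tilde Y+2(R+2X-2Y)X\tilde Y+(R+4X+3Y)XX\},\\
\av{\cA_1\cB_2}&=-12s^4\{Y(XX+4X\tilde Y)\},\\
\av{\cB_1\cB_1}&=-2\{(R+2X+Y)(RR+2R\hat X)+2(R-Y)(R\hat X+R\hat Y+\hat X\hat X)+2L(\hat X\hat X+2\hat X\hat Y)\}\\
&\quad-4s^2\{R(XX+2X\tilde Y-\tilde Y\tilde Y)-4\hat XX\tilde Y\},\\
\av{\cB_1\cB_2}&=4s^2\{Y(R\hat Y+\hat X\hat X)\}+4s^2\{R(X+\tilde Y)(X+\tilde Y)+4\hat XX(X+\tilde Y)+4\hat YXX\}.
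\end{align*}

The first line uses the spectrum of the map sending $\phi$ to the off-diagonal part of $(Q\phi+\phi Q)/q$ within one group. Its eigenvalues are $-2$, $n-4$ and $2(n-2)$, with multiplicities $n(n-3)/2$, $n-1$ and $1$. The corresponding propagators are $R$, $G_A$ and $G_A+nL_2/2$, where $G_A\to L$. The sum of squared eigenvalues times two propagators is then $n(-6RR+8LL+16LL_2)+O(n^2)$.

The other lines follow by inserting (\ref{prop}), with $n(n-1)\to-n$ and $n(n-1)(n-2)\to2n$. One needs the row sums $\sum_{d\ne c}\av{\phi_{ab}\phi_{cd}}$, which equal $R-Y$ if $c$ is $a$ or $b$, and $2X-Y$ otherwise; their total is $2L$. In the $\cB\cB$ averages, the first bracket collects the two pairings that join the intragroup legs to each other, and the second collects the remaining four.

The six averages enter $W$ with the weights $1,1,6,6,9,9$ and the common factor $-w^2/36$. Extracting $z^2$ gives $\Delta^{(2)}=-8w^4\,\Xi$, with
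\begin{equation}\label{Xi}
\begin{aligned}
\Xi=\big\{&P'(6RR-8LL-16LL_2)+P(4RR-10RL+4LL-4RL_2)-4RD(U-Y)+DD(12Y-14U)\\
&+R(5UU-6UY-24YY)-L(5UU+28UY-60YY)+2UUY+8YYY\big\}.
\end{aligned}
\end{equation}

The insertion of the tree-level replicon mass $\delta=M-2\tau$ must be added. The one-loop condition $\Gamma_R=0$, from Eq.~(3) of Ref.~\cite{PT}, gives
\begin{equation}\label{delta}
\delta=2w^2\!\int(3U-4Y)=2w^2(11-2d)\!\int\! L,\qquad \int\! L=-\frac{S_d}\epsilon .
\end{equation}
Shifting $p^2\to p^2+\delta$ in $\Delta^{(1)}$ adds to $\Xi$ the term $\Xi_\delta=-2(11-2d)\int L\int(P+P')$.

\item
{\em Integrals.} After partial fractions, the purely massless terms of (\ref{Xi}) are scaleless and vanish. The others have one, two or three massive lines:
\begin{align*}
\Xi_1&=\{-R_3R(10L+4L_2)-R_2R_2(7L+2L_2)+R_2R(58L+18L_2)+RR(6L_3-4L_2-39L)\},\\
\Xi_2&=\{4R_3LL+8R_2L(L_2-2L)+R(4L_2L_2-40LL_2+3LL)\},\\
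\Xi_3&=\{-8L_3L(L+2L_2)-8L_2L_2L_2+4L_2L_2L+42L_2LL+11LLL\}.
\end{align*}
We omit a common factor $(4\pi)^{-d}$ until the end of this step. Feynman parameters give
\begin{align*}
\{R_iR_jL_k\}&=\frac{\Gamma(\frac d2-i)\,\Gamma(\frac d2-j)\,\Gamma(i+j-\frac d2)\,\Gamma(i+j+k-d)}{\Gamma(i)\,\Gamma(j)\,\Gamma(k)\,\Gamma(\frac d2)},\\
\{R_iL_jL_k\}&=\frac{\Gamma(\frac d2-i)\,\Gamma(i+j-\frac d2)\,\Gamma(i+k-\frac d2)\,\Gamma(i+j+k-d)}{\Gamma(j)\,\Gamma(k)\,\Gamma(\frac d2)\,\Gamma(2i+j+k-d)} .
\end{align*}
With $I=\{LLL\}$ and $N=\Gamma(2-\frac d2)^2$, the standard reduction of the equal-mass integrals \cite{FJJ,DT} reads
\begin{gather*}
\{L_2LL\}=\tfrac13(3-d)I,\qquad \{L_2L_2L\}=\tfrac19(d-2)(d-3)I+\tfrac13N,\\
\{L_2L_2L_2\}=-\tfrac1{27}(d-3)(d-5)(d+2)I-\tfrac19(4d-19)N .
\end{gather*}
Dimensional analysis supplies the remaining two:
\[
2\{L_3LL\}+2\{L_2L_2L\}=(4-d)\{L_2LL\},\qquad 4\{L_3L_2L\}+\{L_2L_2L_2\}=(5-d)\{L_2L_2L\}.
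\]
Thus, for general $d$,
\begin{align*}
\Xi_1&=(4d^3-79d^2+485d-891)\,\{RRL\},\\
\Xi_2&=\left[\frac{d-3}{d-5}\left(\frac{d-4}{d-7}+d^2-6d+16\right)+20d-57\right]\{RLL\},\\
\Xi_3&=\left[\frac{(d-3)(16d^2-96d-226)}{27}+11\right]I+\frac{28d-100}9\,N,\\
\Xi_\delta&=\frac{(2d-11)(d-8)}{d-2}\,N .
\end{align*}
The Schwinger representation shows that $I$ in dimension $d-2$ equals $3\{L_2L_2L\}$ in dimension $d$ \cite{Tarasov}. In two dimensions $I$ is finite and has the known value $4\int_0^\infty tK_0(t)^3dt=C$. Two steps of this recurrence give
\[
\frac{I}{\Gamma(1-\epsilon/2)^2}=-\frac5{2\epsilon^2}+\frac{113}{24\epsilon}-\frac{1703}{288}+\frac38C+O(\epsilon).
\]
The Laurent coefficients of the various terms, divided by $\Gamma(1-\epsilon/2)^2$, are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
&\epsilon^{-2}&\epsilon^{-1}&\epsilon^0\\ \hline
\Xi_1&\frac{13}2&-\frac{449}{24}&\frac{8159}{288}+\frac{13}{24}\pi^2\\
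\Xi_2&-70&\frac{661}6&-\frac{8707}{72}\\
\Xi_3,\ I\text{ term}&\frac{635}{18}&-\frac{5197}{72}&\frac{23305}{288}-\frac{127}{24}C\\
\Xi_3,\ N\text{ term}&\frac{272}9&-\frac{160}9&\frac{92}9\\
\Xi_\delta&-2&-\frac12&\frac{29}8\\ \hline
\text{sum}&0&1&\Xi_0\equiv\frac{13}6+\frac{13}{24}\pi^2-\frac{127}{24}C
\end{array}
\]
Since $(4\pi)^{-d/2}\Gamma(1-\epsilon/2)=S_d(1+\epsilon/2)(1+\epsilon/4)$, the total is $S_d^2\,(1/\epsilon+3/2+\Xi_0)$.

\item
{\em Renormalization.} We restore $M$ and mark bare parameters by the subscript $0$. With $y=S_dw_0^2M^{\epsilon/2}$, the condition $h_0^2=-q\Delta$ and Eq.~(\ref{delta}) become
\[
w_0h_0^2=M^2y\left[1+\left(\frac4\epsilon+6+4\Xi_0\right)y\right],\qquad
2\tau_0=M\left[1-\left(\frac2\epsilon+4\right)y\right].
\]
Eliminating $M$ in favor of $x=S_dw_0^2(2\tau_0)^{\epsilon/2}$ gives
\begin{equation}\label{bare}
w_0h_0^2=4\tau_0^2\,x\left[1+\left(\frac8\epsilon+15+4\Xi_0+O(\epsilon)\right)x+O(x^2)\right].
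\end{equation}
The counterterms belonging to (\ref{RG}) are
\[
S_dw_0^2=g\left(1-\frac{2g}\epsilon\right),\qquad \tau_0=\tau\left(1-\frac{10g}{3\epsilon}\right),\qquad w_0h_0^2=wh^2\left(1-\frac{2g}{3\epsilon}\right).
\]
At $2\tau=1$ they give $x=g(1-2g/\epsilon-5g/3)$. The poles in (\ref{bare}) cancel, and (\ref{F}) follows with $c=\frac{40}3+4\Xi_0$, which is (\ref{c}).
\end{itemize}

The calculation passes three checks. The double poles in the table cancel. The residue $8$ in (\ref{bare}) is the one required by the factor $(1-2x/\epsilon)^{-4}$ of remark (ii). Finally, the most infrared singular part of $-8\Xi$ is $-56\{R_2R_2R\}-32\{R_3RR\}$. These coefficients are the factors $-T_2T_3/2$ and $-T_2^2/2$ of the two self-energy graphs in the pure replicon theory, for which $T_2=8$ and $T_3=14$ \cite{BR}.

\section{A parameter-free form, and the line below six dimensions}

In (\ref{d6}) the constant $c$ could be absorbed into $\tau_*$. It becomes observable when the line is compared with the zero-field paramagnet at the same distance {\em above} $T_c$. Let $\chi$ and $\chi_3$ be the zero-momentum correlators $\av{\phi_{12}\phi_{12}}$ and $\av{\phi_{12}\phi_{23}\phi_{31}}$ at that temperature, and let $\xi$ be the second-moment correlation length. For the lattice model in a Gaussian random field of variance $H^2$, one has $h^2=(H/T)^2$ and
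\[
\chi=\sum_j\overline{\av{S_0S_j}^2},\qquad \chi_3=\sum_{jk}\overline{\av{S_0S_j}\av{S_jS_k}\av{S_kS_0}} .
\]

With the propagator $G=(p^2+2\tau_0)^{-1}$, the one-loop self-energy is $2w_0^2\int G(k)G(k+p)$ and the vertex correction is $-2w_0^3\int G^3$. They give
\[
\frac{\chi^{-1}}{2\tau_0}=1+\left(\frac4\epsilon+1\right)x,\qquad
\frac{\xi^{-2}}{2\tau_0}=1+\left(\frac{10}{3\epsilon}+\frac12\right)x,\qquad
\frac{\chi_3}{w_0\chi^3}=1+\left(\frac2\epsilon+\frac32\right)x .
\]
The dimensionless coupling $u=S_d\,\chi_3^2/(\chi^3\xi^d)$ therefore equals $\gb\,(1+\frac32\gb+\dots)$. Combining this with (\ref{bare}),
\begin{equation}\label{univ}
h^2_{\rm AT}\,\frac{\chi_3}\chi=u\left[1+(c-2)\,u+O(u^2,\epsilon u)\right],\qquad c-2=-8.2286 .
\end{equation}
Neither side depends on the normalization of the field or on the renormalization scheme. In $d=6$, where $S_6=(4\pi)^{-3}$, Eq.~(\ref{univ}) predicts the critical field from zero-field data with no adjustable parameter.

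The regularity of $F$ holds on both sides of $\epsilon=0$. Below six dimensions, $\gb$ tends to the fixed point $|\epsilon|/2-\frac{67}{36}\epsilon^2$ of (\ref{RG}), and the left-hand side of (\ref{univ}) tends to the universal number
\begin{equation}\label{below}
h^2_{\rm AT}\,\frac{\chi_3}\chi\to\frac{|\epsilon|}2+\left(\frac c4-\frac{143}{72}\right)\epsilon^2+O(|\epsilon|^3)=\frac{|\epsilon|}2-3.543\,\epsilon^2+O(|\epsilon|^3).
\end{equation}
The first term is equivalent to the one-loop result of Refs.~\cite{PT,T17}.

\section{The multicritical point and the range of applicability}
\label{limits}

Beyond the scale $l^*$ only the replicon remains soft. Its two cubic couplings, $w_1$ of $\Tr\phi^3$ and $w_2$ of $\sum\phi_{ab}^3$, start from $w_1^2=\gb\,[1+O(\gb)]$ and $\lambda\equiv w_2/w_1=O(\gb)$ \cite{PT,MR}. For small $\lambda$ their one-loop flow \cite{BR,MR} is
\begin{equation}\label{BR}
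\frac{d\ln w_1^2}{dl}=-\epsilon+(24-56\lambda+\dots)\,w_1^2,\qquad \frac{d\ln\lambda}{dl}=(10+\dots)\,w_1^2 .
\end{equation}

Moore and Read \cite{MR} observed that for $\epsilon>0$ the starting point leaves the basin of the Gaussian fixed point when $\gb\simeq\epsilon/24$. This defines a multicritical point on the line. They found it at $\tau_M\propto\epsilon^{-5/3}\,13^{-2/\epsilon}$, and expected the power $-5/3$ to be universal.

Their condition on $\gb$ holds up to a relative error $O(\epsilon)$. Indeed, the fixed point $(w_1^2,\lambda)=(\epsilon/24,0)$ has the eigenvalues $\epsilon$ and $5\epsilon/12$. The border of the basin leaves it along the slower direction, $w_1^2=\frac\epsilon{24}(1+4\lambda)$, and both $\lambda$ and the two-loop terms are of relative order $\epsilon$. We insert $\gb=\frac\epsilon{24}[1+O(\epsilon)]$ into (\ref{tau}), at fixed $g$. Then $B\simeq24g/(13\epsilon)$ and
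\[
\ln\frac1{2\tau_M}=\frac2\epsilon\ln13-\frac{82}9\ln\frac1\epsilon+O(1).
\]
Together with (\ref{AT}), this gives for $\epsilon\to0^+$
\begin{equation}\label{MCP}
\tau_M\propto\epsilon^{-82/9}\,13^{-2/\epsilon},\qquad h_M^2\propto\epsilon^4\tau_M^2 .
\end{equation}
The exponential factor of Ref.~\cite{MR} is confirmed, but the power is $\frac53+\frac b2=\frac{82}9$. The two-loop term of the zero-field flow adds a logarithmically divergent amount to $l^*$, and so cannot be neglected. The constant prefactor in (\ref{MCP}) would require the two-loop replicon flow, and is not computed here.

Equations (\ref{AT}) and (\ref{tau}) require small $g$ and $\epsilon$. They also require small $\tau$, so that the operators omitted from (\ref{L}) are negligible. No relation among the three is needed. For $\epsilon>0$ and $\tau<\tau_M$ they locate a transition governed by the Gaussian fixed point.

For $\tau>\tau_M$, and everywhere for $d\le6$, the flow (\ref{BR}) eventually reaches strong coupling, as the reply \cite{Reply} stresses for $d\le6$. A leading-order estimate shows how close to the line this happens in $d=6$. The coupling $w_1^2$ becomes of order one after a further scale interval $1/(24\gb)$, while $\lambda\propto w_1^{5/6}$ stays small. The replicon mass is then smaller than the longitudinal one by $e^{-1/(12\gb)}$, which is $\tau^{1/12}$ up to powers of $\ell$. The strong-coupling strip around (\ref{d6}) thus has a relative width of this order, smaller than every term of the expansion in $1/\ell$. The present calculation determines the position of the strip. It does not decide whether a true phase transition takes place inside it.

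\end{document}
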